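\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Types}{\operatorname{Types}}

\title{A short proof that local testability of tree languages is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Segoufin proved that one can decide whether a regular tree language is
locally testable. We give a short, self-contained proof. It shows that a locally
testable language whose minimal automaton has $n$ states can be tested with
neighborhoods of depth $3n^32^n$, whatever the ranked alphabet. Their
decidability results for unranked unordered trees follow by a reduction to the
ranked case.
\end{abstract}

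\section{Introduction}

A usual test of our understanding of a logic over trees is whether we can decide,
given an automaton, if its language is definable in that logic. This paper is
about one of the classes for which such an algorithm is known, the class LT of
\emph{locally testable} languages. To know whether a tree belongs to such a
language, it is enough to know the neighborhood of its root and the set of
neighborhoods of its nodes, up to some fixed depth.

Over words, LT was shown decidable by Brzozowski and Simon~\cite{BS73} and by
McNaughton~\cite{McN74}. Over trees this is a theorem of Place and
Segoufin~\cite{PS11}. The difficulty is to compute a bound on the depth of the
neighborhoods. Place and Segoufin first show that a language in LT is
\emph{tame}, meaning that it is closed under four operations: horizontal swap,
horizontal transfer, vertical swap and vertical stutter. They then take two trees
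with the same small neighborhoods and insert loops in both until they have the
same large neighborhoods. The loops come from elsewhere in the two trees, and
most of the proof is spent showing that their insertion can be simulated by the
four operations. This takes a lemma on replacing subtrees and a lemma on
inserting contexts, each with its own inductions and case analyses.

We keep this plan, but we never bring in material from elsewhere. We only repeat
a context at the place where it already stands, which requires a single closure
property, a form of vertical stutter. A repetition also copies the subtrees that
hang from the context, so we work with terms in which a variable may occur many
times. The main observation is that a term whose variables are deep enough is
equivalent to a term with the same variables, all as deep as we wish
(Lemma~\ref{lem-deepen}). Applying these equivalences recursively produces the
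large neighborhoods. The other three operations and the two simulation lemmas are
not needed.

The resulting bound is singly exponential in the number of states, where that
of~\cite{PS11} is doubly exponential. It also does not depend on the ranks of the
letters. This lets us deduce the unranked case from the ranked one without going
through the proof a second time.

\paragraph{Other related work.}
Over words, a bound on the size of the neighborhoods is given by the delay
theorem~\cite{Str85,Til87}; see~\cite{Boj07,PRZ14} for algorithmic uses. The idea
of pumping at positions that can be recognized locally comes from that line of
work. Operations guarded by types were used by Benedikt and Segoufin~\cite{BS09}
to characterize the locally threshold testable tree languages.
Straubing~\cite{Str18} recast the idempotent unranked case of~\cite{PS11} in terms
of forest categories, with a combinatorial core that follows the original one.
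The decreasing chain in Lemma~\ref{lem-chain} is a classical device from the
theory of definite automata~\cite{PRS63}. No result of these papers is assumed
below.

\paragraph{Organization of the paper.}
Section~\ref{sec-prelim} contains the definitions and the main statements.
Section~\ref{sec-nec} establishes the closure property, and
Section~\ref{sec-lt} derives the bound from it. Unranked trees are treated in
Section~\ref{sec-unranked}.

\section{Notations and preliminaries}\label{sec-prelim}

\paragraph{Trees and terms.}
Until Section~\ref{sec-unranked} the alphabet is finite and ranked, and has a
letter of rank~$0$. (If a label may be used with several numbers of children, as
in~\cite{PS11}, we make that number part of the letter.) \emph{Terms} are built
from letters and variables, and a \emph{tree} is a term without variables. A node
is identified with its address, a word $x$ of positive integers. Its depth is
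$|x|$, and the root is $\varepsilon$. We write $\theta|_x$ for the subterm of
$\theta$ at $x$, and $\theta\sigma$ for the result of applying a substitution
$\sigma$. A term is \emph{$j$-deep} if all occurrences of variables in it have
depth at least $j$.

We reserve a variable $\square$, and write $C\cdot\theta$ for the result of
substituting $\theta$ for $\square$ in $C$. A \emph{context} is a term with no
variable other than $\square$. Note that we allow any number of occurrences of
$\square$, including none. If $x$ is a proper ancestor of $y$, then $\theta[x,y]$
is $\theta|_x$ with the subterm at $y$ replaced by $\square$. Thus
$\theta|_x=\theta[x,y]\cdot\theta|_y$.

\paragraph{Types.}
The \emph{$j$-type} of a $j$-deep term is obtained by replacing the subterm at
each node $w$ of depth $j$ by a variable $X_w$. We write $\theta\sim_j\theta'$ if
$\theta$ and $\theta'$ are $j$-deep and have the same $j$-type, that is, if they
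carry the same letters at all depths less than $j$. The $j$-type of a node $x$ of
a tree $t$ is that of $t|_x$, and $\Types_j(t)$ is the set of $j$-types of the
nodes of $t$. We let
\[
  t\simeq_j t' \quad\text{iff}\quad t\sim_j t' \text{ and } \Types_j(t)=\Types_j(t').
\]
A language is \emph{$j$-testable} if it is a union of $\simeq_j$-classes, and it
is in LT if it is $j$-testable for some $j$. The $j$-types of~\cite{PS11} lie
between our $j$-types and our $(j+1)$-types, so they give the same class. The
following is immediate from the definitions.

\begin{fact}\label{fact}
Let $\sigma$ substitute trees for the variables of $\theta$. The $j$-type in
$\theta\sigma$ of each node of $\theta$ is determined by $\theta$ and the
$j$-types of the trees $\sigma(X)$. The set $\Types_j(\theta\sigma)$ consists of
these types together with the sets $\Types_j(\sigma(X))$, for $X$ occurring in
$\theta$.
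\end{fact}

\paragraph{Automata.}
Automata are bottom-up, deterministic and complete. Given an automaton $A$, we
write $A(t)$ for the state reached on $t$, and $t\equiv t'$ for $A(t)=A(t')$. For
terms, $\theta\equiv\theta'$ means that $\theta\sigma\equiv\theta'\sigma$ for
every substitution $\sigma$ of trees for the variables. This relation is a
congruence, and it is preserved when terms are substituted for variables.

We call $A$ \emph{$j$-testable} if $t\simeq_jt'$ implies $t\equiv t'$. By
Fact~\ref{fact}, $t\simeq_jt'$ implies $C\cdot t\simeq_jC\cdot t'$ for every
context $C$. Hence a regular language is $j$-testable iff its minimal automaton
is.

\paragraph{The problem.}
Our goal is the following theorem.

\begin{thm}[Place and Segoufin]\label{thm-main}
Membership in LT is decidable for regular languages of ranked trees.
\end{thm}

Throughout the paper, $n$ is the number of states of $A$ and
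\[
  k=n^3,\qquad m=2^nk,\qquad \kappa=3m .
\]

\begin{thm}\label{thm-bound}
If $A$ is $l$-testable for some $l$, then $A$ is $\kappa$-testable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-main} using Theorem~\ref{thm-bound}]
It suffices to check whether the minimal automaton $A$ is $\kappa$-testable. There
are finitely many $\simeq_\kappa$-classes, and the class of $a(t_1,\dots,t_r)$ is
computable from $a$ and the classes of the $t_i$. So we can compute, by
saturation, all pairs consisting of the class of a tree $t$ and the state $A(t)$.
We then check that no class is paired with two states.
\end{proof}

\section{A necessary condition}\label{sec-nec}

We say that $A$ is \emph{closed under stutter} if, for every context $C$ and every
tree $s$,
\[
  C\sim_k s \quad\text{implies}\quad C\cdot C\cdot s\equiv C\cdot s .
\]
This is a variant of the guarded vertical stutter of~\cite{PS11}, and it
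corresponds to the identity $exexe=exe$ over words.

\begin{prop}\label{prop-nec}
If $A$ is $l$-testable for some $l$, then $A$ is closed under stutter.
\end{prop}

The point is that $k$ does not depend on $l$. This comes from the next lemma,
which holds for every automaton.

\begin{lem}\label{lem-chain}
Let $C$ be a context and $s,u,v$ be trees, with $C\sim_ks$. For every $l$ there
are a context $C'$ and a tree $s'$ such that
\[
  C'\sim_ls',\qquad s'\equiv s,\qquad C'\cdot u\equiv C\cdot u,\qquad
  C'\cdot v\equiv C\cdot v .
\]
\end{lem}

\begin{proof}
Let $Z_j$ be the set of triples $(A(s'),A(C'\cdot u),A(C'\cdot v))$, where $C'$ is
a context, $s'$ is a tree and $C'\sim_js'$. Then $Z_0\supseteq Z_1\supseteq\cdots$
and $|Z_0|\le n^3$, so $Z_j=Z_{j+1}$ for some $j\le k$.

We have $C'\sim_{j+1}s'$ iff $C'=a(C_1,\dots,C_r)$ and $s'=a(s_1,\dots,s_r)$ for
some letter $a$, with $C_i\sim_js_i$ for all $i$. Hence $Z_{j+1}$ is the set of
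triples obtained by applying a letter, coordinate by coordinate, to triples of
$Z_j$. This rule does not depend on $j$, so the chain is constant from its first
repetition on. Thus $Z_k\subseteq Z_l$ for all $l$, which is the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nec}]
Let $C\sim_ks$, and apply Lemma~\ref{lem-chain} with $u=s$ and $v=C\cdot s$. We get
\[
  C\cdot s\equiv C'\cdot s\equiv C'\cdot s'
  \qquad\text{and}\qquad
  C\cdot C\cdot s\equiv C'\cdot C\cdot s\equiv C'\cdot C'\cdot s' .
\]
It remains to see that $C'\cdot s'\simeq_lC'\cdot C'\cdot s'$. If $\square$ does
not occur in $C'$, the two trees are equal. Otherwise, since
$C'\cdot s'\sim_l s'$, each node of the outer copy of $C'$ in $C'\cdot C'\cdot s'$
has the same $l$-type as the corresponding node in $C'\cdot s'$. By
Fact~\ref{fact}, the two trees have the same root type and the same set of types.
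\end{proof}

\section{Deciding LT}\label{sec-lt}

Closure under stutter is all we need to pass from small neighborhoods to large
ones.

\begin{prop}\label{prop-inflate}
Assume that $A$ is closed under stutter. For every $l$ there is a map
$t\mapsto t^*$ on trees such that $t^*\equiv t$ for all $t$, and
$t\simeq_\kappa t'$ implies $t^*\simeq_l(t')^*$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-bound} using Proposition~\ref{prop-inflate}]
Let $A$ be $l$-testable. It is closed under stutter by Proposition~\ref{prop-nec}.
Hence $t\simeq_\kappa t'$ gives $t\equiv t^*\equiv(t')^*\equiv t'$.
\end{proof}

For the rest of the section, we assume that $A$ is closed under stutter and we fix
$l$. Let $\theta$ be a term not containing $\square$. A \emph{loop} of $\theta$ is
a pair of nodes $(x,y)$, with $x$ a proper ancestor of $y$, such that
\[
  \theta[x,y]\cdot\theta|_x\equiv\theta|_x .
\]
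In that case, replacing the subterm at $y$ by a copy of the subterm at $x$ gives a
term equivalent to $\theta$. We show that every long path has a loop, and then use
loops to push variables down.

\begin{lem}\label{lem-loop}
In an $m$-deep term $\theta$, every node of depth at least $m$ has two proper
ancestors that form a loop.
\end{lem}

\begin{proof}
Consider the $2^n$ ancestors $z$ at depths $0,k,\dots,(2^n-1)k$. For each of them
$\theta|_z$ is $k$-deep, and we let
\[
  S(z)=\{A(s)\mid s\text{ is a tree and }s\sim_k\theta|_z\}.
\]
These sets are nonempty, so $S(x)=S(y)$ for two of these ancestors, with $x$ above
$y$.

Let $t$ be any tree obtained from $\theta$ by substitution, and let $C=t[x,y]$.
Since $A(t|_y)\in S(y)=S(x)$, there is a tree $s\equiv t|_y$ with
$s\sim_k\theta|_x$. Since $|y|-|x|\ge k$, we also have $C\sim_k\theta|_x$. Closure
under stutter now gives
\[
  C\cdot t|_x=C\cdot C\cdot t|_y\equiv C\cdot C\cdot s\equiv C\cdot s
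  \equiv C\cdot t|_y=t|_x .
\]
The substitution was arbitrary, so $(x,y)$ is a loop.
\end{proof}

\begin{lem}\label{lem-deepen}
Every $m$-deep term is equivalent to an $l$-deep term with the same set of
variables.
\end{lem}

\begin{proof}
It is enough to turn a $d$-deep term $\theta$, where $d\ge m$, into a $(d+1)$-deep
one. If a variable occurs at depth $d$, take a loop $(x,y)$ above that occurrence
and replace the subterm at $y$ by $\theta|_x$. The new term is equivalent to
$\theta$. It has the same variables, because $\theta|_x$ contains $\theta|_y$. The
variables below $y$ now have depth at least $d+|y|-|x|>d$, and nothing has changed
elsewhere. So the new term is $d$-deep and has fewer occurrences of variables at
depth $d$. We repeat until none is left.
\end{proof}

For instance, if the states are sets and $f$ computes their union, two such steps
give
\[
  f(X,Y)\equiv f\bigl(f(X,Y),Y\bigr)\equiv f\bigl(f(X,Y),\,f(f(X,Y),Y)\bigr).
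\]

\begin{proof}[Proof of Proposition~\ref{prop-inflate}]
Call an $m$-type \emph{recurrent} if it has a loop of the form $(\varepsilon,y)$.
Call a node of a tree recurrent if its $m$-type is. To each $m$-type $\tau$, with
root letter $a$ of rank $r$, we assign a term $\theta_\tau$.
\begin{itemize}
\item If $\tau$ is not recurrent, then $\theta_\tau=a(X_1,\dots,X_r)$.
\item If $\tau$ is recurrent, fix a loop $(\varepsilon,y)$ and let
  $E=\tau[\varepsilon,y]$. Then $E^m\cdot\tau\equiv\tau$, where $E^m$ is the
  composition of $m$ copies of $E$. The term $E^m\cdot a(X_1,\dots,X_r)$ is
  $m$-deep, since the variables of $E$ other than $\square$ have depth $m$, and
  $\square$ has depth at least $m$ in $E^m$. Let $\theta_\tau$ be an equivalent
  $l$-deep term with the same variables, as given by Lemma~\ref{lem-deepen}.
\end{itemize}
In both cases, the variables of $\theta_\tau$ are of the form $X_w$ with
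$w$ a node of $\tau$ and $1\le|w|\le m$, and they include $X_1,\dots,X_r$. If $t$
is a tree of $m$-type $\tau$, the substitution $X_w\mapsto t|_w$ turns both $\tau$
and $a(X_1,\dots,X_r)$ into $t$. It therefore turns $\theta_\tau$ into a tree
equivalent to $t$. We define, by induction on the height of $t$,
\[
  t^*=\theta_\tau\sigma,\qquad\text{where $\tau$ is the $m$-type of $t$ and }
  \sigma(X_w)=(t|_w)^* .
\]
The same induction gives $t^*\equiv t$. It remains to examine the $l$-types of
$t^*$, beginning with the root.

\begin{claim}\label{claim-root}
The $2m$-type of $t$ determines the $l$-type of $t^*$.
\end{claim}

\begin{proof}
Every node of depth $m$ in $t$ has a recurrent proper ancestor. Indeed, by
Lemma~\ref{lem-loop}, the $m$-type $\tau$ of $t$ has a loop $(x,y)$ above that
node. The $m$-type of $t|_x$ is obtained from $\tau|_x$ by a substitution, and
substitutions preserve loops. So $x$ is recurrent.

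Hence the nodes with no recurrent proper ancestor have depth less than $m$, and
the $2m$-type of $t$ determines these nodes and their $m$-types. By definition,
$t^*$ is obtained from $t$ by replacing $t|_x$ with $(t|_x)^*$ at each topmost
recurrent node $x$. If such a node has $m$-type $\rho$, then $\theta_\rho$ is
$l$-deep, so $(t|_x)^*$ has the $l$-type of $\theta_\rho$. The claim follows by
Fact~\ref{fact}.
\end{proof}

For a tree $s$ of $m$-type $\tau$, let $N(s)$ be the set of $l$-types, in $s^*$,
of the nodes of $\theta_\tau$. By Fact~\ref{fact}, $N(s)$ is determined by $\tau$
and the $l$-types of the trees $(s|_w)^*$ with $|w|\le m$. By
Claim~\ref{claim-root}, it is thus determined by the $3m$-type of $s$.

By Fact~\ref{fact} again, $\Types_l(s^*)$ is the union of $N(s)$ and of the sets
$\Types_l((s|_w)^*)$ for $X_w$ occurring in $\theta_\tau$. These nodes $w$ include
all the children of the root, so induction on the height gives
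\[
  \Types_l(t^*)=\bigcup_{x\text{ a node of }t}N(t|_x).
\]
As $\kappa=3m$, the set $\Types_\kappa(t)$ determines $\Types_l(t^*)$. Together
with Claim~\ref{claim-root}, this shows that $t\simeq_\kappa t'$ implies
$t^*\simeq_l(t')^*$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Unranked trees}\label{sec-unranked}

An unranked unordered tree has the form $a(F)$, where $a$ belongs to a finite
alphabet $\Sigma$ and $F$ is a finite multiset of trees. As in~\cite{PS11}, a
regular language is given by an automaton with a \emph{threshold} $h\ge1$: the
state of $a(F)$ depends on $a$ and on the number of members of $F$ in each state,
counted up to $h$. Minimization does not increase the threshold. We fix a regular
language $L$ and its minimal automaton $A$, and keep the notations $\equiv$, $n$,
$k$ and $\kappa$.

For $\mu\ge1$ we define equivalences $\sim_{j,\mu}$, whose classes are the
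\emph{$(j,\mu)$-types}. All trees are $\sim_{0,\mu}$-equivalent. We let
$a(F)\sim_{j+1,\mu}a'(F')$ if $a=a'$ and, for each $(j,\mu)$-type, the numbers of
members of that type in $F$ and in $F'$ are equal or both at least $\mu$. Each
$\sim_{j,\mu}$ has finite index and is refined by $\sim_{j+1,\mu}$. The relation
$\simeq_{j,\mu}$ and the \emph{$(j,\mu)$-testable} languages are defined from these
types as before. A language is in ALT if it is $(j,\mu)$-testable for some $j$ and
$\mu$, and in ILT if it is $(j,1)$-testable for some $j$. Here too the types
of~\cite{PS11} interleave with ours and give the same classes.

\begin{thm}[Place and Segoufin]\label{thm-unranked}
Membership in ALT and membership in ILT are decidable for regular languages of
unranked unordered trees.
\end{thm}

For given $j$ and $\mu$, the $\simeq_{j,\mu}$-class of a tree is computed by an
automaton with threshold $\mu$. We can therefore decide whether $L$ is
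$(j,\mu)$-testable as in Section~\ref{sec-prelim}, and it suffices to bound $j$ and
$\mu$. This is done in Propositions~\ref{prop-alt} and~\ref{prop-ilt}. We set
$\lambda=nh$.

\subsection{Decision of ALT}

\begin{prop}\label{prop-alt}
If $L$ is in ALT, then $L$ is $(\kappa+k,\lambda)$-testable.
\end{prop}

Assume that $L$ is $(l,\mu)$-testable. An \emph{ordered tree} is an unranked tree
with an order on the children of each node. Any finite set of ordered trees is a
set of trees over a ranked alphabet $\Sigma\times\{0,\dots,d\}$. By ignoring the
order, $A$ becomes an $n$-state automaton over that alphabet. This automaton is
$l$-testable, because $\simeq_l$ implies $\simeq_{l,\mu}$, which is preserved by
contexts and so implies $\equiv$ by minimality. Since $\kappa$ does not depend on
$d$, Theorem~\ref{thm-bound} gives
\begin{equation}\label{eq-ordered}
  T\simeq_\kappa T'\quad\text{implies}\quad T\equiv T'
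  \qquad\text{for all ordered trees }T,T'.
\end{equation}
To use~\eqref{eq-ordered} we have to make the numbers of children match. Among any
$\lambda$ siblings, $h$ have the same state, and we may add copies of one of those
without changing the state of the parent. This gives the following padding
argument, taken from~\cite{BS09}.

\begin{lem}\label{lem-pad}
If $s\sim_{j,\lambda}s'$, there are ordered trees $S\equiv s$ and $S'\equiv s'$
with $S\sim_jS'$.
\end{lem}

\begin{proof}
For $j=0$ any orders will do. Let $a(F)\sim_{j+1,\lambda}a(F')$. If a
$(j,\lambda)$-type has different numbers of members in $F$ and $F'$, both numbers
are at least $\lambda$. We can then raise the smaller to the larger without
changing the state. Now pair the members of the two multisets type by type, apply
the induction hypothesis to each pair, and list the pairs in any order.
\end{proof}

Call a member of $F$ \emph{frequent} if at least $\lambda$ members of $F$, counted
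with multiplicity, have its $(k,\lambda)$-type. The next proof is a horizontal
transfer, in the sense of~\cite{PS11}, between siblings.

\begin{lem}\label{lem-frequent}
Adding to $F$ copies of its frequent members does not change the state of $a(F)$.
\end{lem}

\begin{proof}
It suffices to add one copy of a frequent member $s$. Write $F=G+s$. There is a
tree $s'\sim_{k,\lambda}s$ whose state is shared by at least $h$ members of $F$.
Lemma~\ref{lem-pad} gives ordered trees $S\equiv s$ and $S'\equiv s'$ with
$S\sim_kS'$. We may even assume $S\sim_\kappa S'$: apply Lemma~\ref{lem-chain} with
depth $\kappa$ to the tree $S$ and the context $S'$, and fill the resulting context
with the arbitrary tree $u$ of that lemma. With $G$ ordered in any way, we have
\[
  a(F)\equiv a(G,S,S',S')\simeq_\kappa a(G,S,S,S')\equiv a(F+s),
\]
where the two outer equivalences hold by the choice of $s'$. We conclude
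by~\eqref{eq-ordered}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-alt}]
Let $t\simeq_{\kappa+k,\lambda}t'$. Let $u_1,\dots,u_p$ be the distinct subtrees of
$t$ and $t'$, and let $D\ge1$ bound the number of children of their nodes. The
partitions of $U=\{u_1,\dots,u_p\}$ into $(i,\lambda)$-types, for $i\le\kappa+k$,
are nested. So for each $q\le p$ we can fix a linear order $<_q$ on $U$ in which
$u_q$ is least and every class of each of these partitions is an interval.

With each $s=a(F)$ in $U$ we associate a list $s_1,\dots,s_r$ made of two parts:
\begin{itemize}
\item the members of $F$ that are not frequent, with their multiplicities, sorted
  by $<_1$;
\item then, if $F$ has frequent members, $D$ copies of the $<_q$-least of them, for
  $q=1,\dots,p$ in turn.
\end{itemize}
Each frequent member is some $u_q$, and so is listed at least $D$ times. The list
therefore consists of $F$ and of extra copies of frequent members. Define
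inductively the ordered tree $\widehat s=a(\widehat{s_1},\dots,\widehat{s_r})$. By
Lemma~\ref{lem-frequent} and induction, $\widehat s\equiv s$. The subtrees of
$\widehat s$ are exactly the trees $\widehat u$ with $u$ a subtree of $s$.

We show by induction on $j\le\kappa$ that, for $s,s'\in U$,
\begin{equation}\label{eq-hat}
  s\sim_{j+k,\lambda}s'\quad\text{implies}\quad\widehat s\sim_j\widehat{s'} .
\end{equation}
For $j=0$ there is nothing to prove. Let $j<\kappa$ and $i=j+k$, and suppose
$a(F)\sim_{i+1,\lambda}a(F')$. Counted up to $\lambda$, the multisets $F$ and $F'$
have equally many members of each $(i,\lambda)$-type, and hence of each
$(k,\lambda)$-type. So their frequent members realize the same set of
$(i,\lambda)$-types, and their other members realize each $(i,\lambda)$-type
exactly the same number of times. These types are intervals for all our orders.
Hence the two lists have the same length, and entries in the same position have
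the same $(i,\lambda)$-type. The induction hypothesis, applied to these entries,
gives~\eqref{eq-hat} for $j+1$.

Taking $j=\kappa$ we obtain $\widehat t\simeq_\kappa\widehat{t'}$. Thus
$t\equiv\widehat t\equiv\widehat{t'}\equiv t'$ by~\eqref{eq-ordered}.
\end{proof}

\subsection{Decision of ILT}

This case reduces to the previous one by multiplying children, a construction that
is also used in~\cite{PS11}.

\begin{prop}\label{prop-ilt}
If $L$ is in ILT, then $L$ is $(\kappa+k,1)$-testable.
\end{prop}

\begin{proof}
For $t=a(F)$, define inductively $t^+=a(F^+)$, where $F^+$ has $\lambda$ copies of
$s^+$ for each member $s$ of $F$. By induction on $j$, we have $s^+\sim_{j,1}s$,
and $s\sim_{j,1}u$ implies $s^+\sim_{j,\lambda}u^+$. The subtrees of $t^+$ are the
trees $s^+$ with $s$ a subtree of $t$, so both statements also hold with $\simeq$
in place of $\sim$. As $L$ is in ILT, the first shows that $t\in L$ iff $t^+\in L$.
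If $t\simeq_{\kappa+k,1}u$, the second and Proposition~\ref{prop-alt} show that
$t^+\in L$ iff $u^+\in L$. Hence $t\in L$ iff $u\in L$.
\end{proof}

\section{Discussion}

We have recovered the three decidability results of~\cite{PS11}, for LT, ALT and
ILT, from one bound for ranked trees.

\paragraph{Complexity.}
Our bound on the depth saves one exponential, but the final test is still a brute
force search that costs several more. For ILT, Place and Segoufin also give a
characterization by closure properties, from which they derive a polynomial time
algorithm. That refinement is not needed for decidability, and we have not
reproved it.

\paragraph{Open problem.}
The only exponential in $\kappa$ comes from the pigeonhole argument on sets of
states in Lemma~\ref{lem-loop}. We do not know whether a polynomial depth suffices
over trees, as it does over words.

\end{document}
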